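\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\halfline}{\vskip6pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
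\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Existence of calibrated framings]{On the existence of calibrated framings of toric varieties and the associated mirror partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossi's framed duality assigns a mirror partner to a toric hypersurface whose linear system contains a \emph{calibrated} framing. He proved that such a framing exists in every degree $d\ge n+1$ on $\PP^n$. We extend this theorem to all but finitely many degrees on every fake weighted projective space, to all sufficiently divisible pluri-anticanonical systems on every $\Q$-Fano toric variety, and to every $L$ with $K_X+L$ nef on a large class of toric Fano manifolds. We also show that the expected existence of a calibrated framing on a complete toric variety fails in every dimension $n\ge2$, although it holds after taking the product of a projective toric variety with $\PP^1$. For smooth varieties it holds up to Picard number three and no further, and the smooth surfaces for which it holds are classified. Finally, the topological mirror test is checked for ample hypersurfaces in the $\Q$-Fano case.
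\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Batyrev's mirror construction \cite{Batyrev94} concerns anticanonical hypersurfaces of Gorenstein Fano toric varieties. In \cite{R1} Rossi replaced the anticanonical divisor by an arbitrary \emph{framing}, that is, a torus invariant divisor $D_\ba$ all of whose coefficients are positive, on a complete toric variety $X$. He associated with $(X,D_\ba)$ a dual framed toric variety, its \emph{$f$-dual}. We call the framing \emph{calibrated} when dualizing twice returns the initial data. It is in this case that the generic $Y\in|D_\ba|$ receives an \emph{$f$-mirror partner} $Y^\vee$.

The scope of the construction thus depends on which linear systems contain a calibrated framing. The main existence theorem of \cite{R1} settles this for $X=\PP^n$: every degree $d\ge n+1$ does \cite[Thm.~4.1, Cor.~4.3]{R1}, and the resulting pairs pass the topological mirror test \cite[Thms.~5.3, 5.13]{R1}. The sequel \cite{R2} proves the $B$-side of that test and extends the existence theorem to complete intersections in $\PP^n$, while \cite{R3} studies non-calibrated processes. As far as we know, the remaining known examples, up to duality, are anticanonical \cite{Batyrev94}, \cite{ACG}, or come from the $\ell$-reflexive polytopes of Kasprzyk and Nill \cite{KN}, or live on a few particular surfaces. Rossi expressed the expectation that, in general, a complete toric variety carries a calibrated framing in some sufficiently positive class \cite[Rem.~2.20]{R1}.

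Our purpose is to take the existence theorem beyond $\PP^n$ and to find where it stops being true. We call a calibrated framing \emph{tight} if the Newton polytope of $Y^\vee$ is the convex hull of the ray generators of $X$. This holds in Batyrev's construction, and on $\PP^n$ it is equivalent to the $A$-side test \cite[Prop.~5.9]{R1}. Throughout, $n=\dim X\ge2$.

\halfline\noindent\textbf{All $\Q$-Fano toric varieties.}
\emph{A complete toric variety admits a tight framing if and only if it has the same rays as a $\Q$-Fano toric variety.} On a $\Q$-Fano toric variety we determine exactly which large classes near the anticanonical ray contain a calibrated framing. The only obstruction is a congruence condition at finitely many primes (Theorem~\ref{thm:QFano}). It vanishes for sufficiently divisible multiples of $-K_X$, and it is void when $X$ has fewer than $2^n$ rays. In particular, \emph{on every fake weighted projective space, all but finitely many classes of positive degree contain a tight framing} (Corollary~\ref{cor:QFano}).

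\halfline\noindent\textbf{The whole range of degrees.}
The condition $d\ge n+1$ says that $K_X+L$ is nef for $L=\cO(d)$. We prove that \emph{every $L$ with $K_X+L$ nef contains an explicit tight framing}, provided that $X$ is a toric Fano manifold of dimension $n\ge3$ satisfying a half-space condition on the walls of its fan (Theorem~\ref{thm:range}). The condition holds for all toric Fano threefolds, for all toric Fano manifolds which are unimodular or have Picard number at most two, and for all products of these. The statement for arbitrary toric Fano manifolds is false, and so is the statement for $L$ ample with $K_X+L$ merely effective (\S\ref{sec:open}).

\halfline\noindent\textbf{The expected general existence.}
It fails. In every dimension, the crepant toric resolutions of the Greene--Plesser quotient of $\PP^n$ admit no calibrated framing in any class, and every complete toric variety is dominated by a smooth projective one with the same property (Theorem~\ref{thm:no}). For smooth surfaces the answer is complete: \emph{a calibrated framing exists if and only if at most one invariant curve has self-intersection $\le-2$} (Theorem~\ref{thm:surfaces}). On the other hand, calibrated framings exist on $X\times\PP^1$ for every projective toric $X$, and on every smooth complete toric variety of Picard number at most three, a bound which is sharp (Corollary~\ref{cor:beyond}). The expectation also holds for every polarized toric variety if the ambient variety may be changed birationally (Corollary~\ref{cor:birational}).

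\halfline\noindent\textbf{Topological mirror test.}
Let $X$ be $\Q$-Fano with $n\ge4$. Every ample Cartier tight framing passes the $A$-side test, and passes the $B$-side test outside finitely many classes (Theorem~\ref{thm:mirror}). The test allows non-minimal resolutions, and we make use of this freedom, except on the $A$-side for smooth $X$.

\halfline
The plan is the following. Notation is fixed in \S\ref{sec:prel}. The existence theorems occupy \S\ref{sec:QFano}, \S\ref{sec:range} and \S\ref{sec:beyond}, and the obstructions \S\ref{sec:no}. Mirror partners are studied in \S\ref{sec:mirror}. In \S\ref{sec:open} we give the examples delimiting Theorem~\ref{thm:range} and list what remains open.

\section{Preliminaries and notation on framed toric varieties}\label{sec:prel}

Our reference for toric varieties is \cite{CLS}. Let $M,N$ be dual lattices of rank $n\ge2$. To avoid signs we write
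\[ w\cdot x:=-\langle w,x\rangle\qquad (w\in M_\R,\ x\in N_\R). \]
Let $X=X(\Sigma)$ be a complete toric variety, with primitive ray generators $V=\{v_1,\dots,v_m\}$ and invariant prime divisors $D_1,\dots,D_m$. Put
\[ \nabla:=\conv(V),\qquad h(w):=\max_i\, w\cdot v_i . \]
Then $h(w)>0$ for $w\ne0$. The variety $X$ is \emph{$\Q$-Fano} if $-K_X$ is $\Q$-Cartier and ample, that is, if $\Sigma$ is the fan over the faces of $\nabla$. For a polytope $\D$, let $[\D]$ be the convex hull of its lattice points and $l(\D)$ their number.

\subsection{Framed duality}
A \emph{framing} is a divisor $D_\ba=\sum a_iD_i$ with positive integer coefficients. Put
\[ \D_\ba:=\{w\in M_\R\mid w\cdot v_i\le a_i\ \text{for all }i\}, \]
and let $W_\ba$ be the set of vertices of $[\D_\ba]$. The invariant divisors linearly equivalent to $D_\ba$ are the $D_{\ba^t}$ with $t\in M$, where $a_i^t=a_i-t\cdot v_i$. One has $\D_{\ba^t}=\D_\ba-t$. If $D_\ba$ is ample and Cartier, then $W_\ba$ has one element $w_\s$ for each maximal cone $\s$, determined by $w_\s\cdot v_i=a_i$ for $v_i\in\s$.

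Assume $0\in\Int[\D_\ba]$, which is necessary for calibration \cite[Thm.~2.17]{R1}. Then $[\D_\ba]$ is called the \emph{framing polytope}. The \emph{$f$-dual} $(\XX_\ba,\bb)$ consists of the toric variety of the fan over the faces of $[\D_\ba]$, and of the framing $D'_\bb$ with coefficient $b_\lambda=h(\lambda)$ at each primitive ray generator $\lambda$. Since $h$ is positively homogeneous, the polytope of $D'_\bb$ is
\begin{equation}\label{eq:Db}
 \D_\bb=\{x\in N_\R\mid w\cdot x\le h(w)\ \text{for all }w\in W_\ba\}\ \supseteq\ \nabla .
\end{equation}
The \emph{$f$-process} is the passage from $(X,\ba)$ to the second dual $(\XX_\bb,\bc)$.

\subsection{Calibrated and tight framings}
The fans of $X$ and $\XX_\bb$ both live in $N_\R$, and we always compare them there.

\begin{definition}\label{def:cal}
A framing is \emph{calibrated} if $0\in\Int[\D_\ba]$ and:
\begin{itemize}
\item[(C1)] the vertices of $[\D_\bb]$ are $k_1v_1,\dots,k_mv_m$, for some positive integers $k_i$;
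\item[(C2)] for every $i$ there is a primitive vector $w\in W_\ba$ with $w\cdot v_i=a_i$.
\end{itemize}
It is \emph{tight} if moreover all $k_i=1$, that is, $[\D_\bb]=\nabla$.
\end{definition}

These are the two conditions of Rossi's calibration criterion \cite[Thm.~2.17]{R1}. Indeed (C1) says that $X$ and $\XX_\bb$ have the same rays. Condition (C2) says that $\max_\lambda\lambda\cdot v_i=a_i$, because the ray generator $\lambda$ under a non-primitive vertex has $\lambda\cdot v_i\le a_i/2$. Both conditions depend on $X$ only through $V$. In Theorems~\ref{thm:QFano}, \ref{thm:range} and \ref{thm:orbifold} we obtain exactly $(\XX_\bb,\bc)=(X,\ba)$.

\begin{lemma}\label{lem:prim}
For every lattice polytope $P\subset M_\R$ there are $t\in M$ and an integer $q\ge1$ such that all the vertices of $dP-t$ are primitive, for every positive multiple $d$ of $q$.
\end{lemma}

\begin{proof}
As $n\ge2$, there is a primitive $t$ which is not proportional to any nonzero vertex $u$ of $P$. Let $q$ be the product of the primes dividing one of the nonzero elements $u\wedge t\in\bigwedge^2M$. A prime dividing $du-t$ divides $u\wedge t$, hence $d$, hence $t$, which is impossible. If $0$ is a vertex of $P$, it gives the primitive vertex $-t$.
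\end{proof}

\section{Framing $\Q$-Fano toric varieties}\label{sec:QFano}

Given positive real numbers $k$ and $\ve$, we say that $\ba\in\Z^m$ is \emph{$(k,\ve)$-balanced} if $|a_i-k|\le\ve k$ for all $i$.

\begin{theorem}\label{thm:QFano}
Let $X$ be a $\Q$-Fano toric variety. There are positive constants $\ve,\gamma,k_*$ such that, for $k\ge k_*$ and every $(k,\ve)$-balanced $\ba$, the following are equivalent:
\begin{enumerate}
\item the class of $D_\ba$ contains a calibrated framing;
\item the class of $D_\ba$ contains at least $\gamma k^n$ tight framings;
\item there are $w_1,\dots,w_m\in W_\ba$, with $w_i\cdot v_i=a_i$, which miss a residue class of $M/pM$ for each prime $p$ with $p^n\le m$.
\end{enumerate}
If $m<2^n$, these conditions always hold.
\end{theorem}

The class contains only $O(k^n)$ framings, so (2) says that a positive proportion of them is tight.

\begin{lemma}\label{lem:near}
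Let $X$ be $\Q$-Fano. There is $0<\ve_0<1/2$ such that, for all large $k$ and every $(k,\ve_0)$-balanced $\ba$:
\begin{itemize}
\item[(i)] $0\in\Int[\D_\ba]$ and $[\D_\bb]=\nabla$;
\item[(ii)] for every $i$ there is $w\in W_\ba$ with $w\cdot v_i=a_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\D_\one$ be the anticanonical polytope and $\psi(x)=\max_{w\in\D_\one}w\cdot x$, so that $\nabla=\{\psi\le1\}$. Choose an integer $\iota\ge1$ such that $\iota\D_\one$ is a lattice polytope. Then $\psi(x)\ge1+1/\iota$ for $x\in N\setminus\nabla$. Since each $v_i$ is a vertex of $\nabla$, there are $y_i\in M_\R$ and $0<\delta<1$ with $y_i\cdot v_i=1$ and $y_i\cdot v_j\le1-\delta$ for $j\ne i$. Take $\ve_0$ so small that
\[ (1-2\ve_0)(1+1/\iota)>1+\ve_0,\qquad (1+\ve_0)(1-\delta)<1-\ve_0 . \]

(i) For large $k$, every unit lattice cube meeting $(1-2\ve_0)k\D_\one$ lies in $(1-\ve_0)k\D_\one\subseteq\D_\ba$. Hence $[\D_\ba]\supseteq(1-2\ve_0)k\D_\one$, and $0$ is an interior point. Given $x\in N\setminus\nabla$, let $w\in W_\ba$ maximize $w\cdot x$. Then
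\[ w\cdot x\ge(1-2\ve_0)k\,\psi(x)>(1+\ve_0)k\ge\max_ia_i\ge h(w), \]
so $x\notin\D_\bb$ by \eqref{eq:Db}.

(ii) As $v_i$ is primitive, the hyperplane $\{w\cdot v_i=a_i\}$ contains a lattice point $y$ whose distance from $a_iy_i$ is bounded in terms of $X$. For $j\ne i$ and $k$ large,
\[ y\cdot v_j\le(1+\ve_0)(1-\delta)k+O(1)\le a_j . \]
So the hyperplane supports $[\D_\ba]$ and contains one of its vertices.
\end{proof}

It remains to move the origin so that $m$ given vertices become primitive. The density of the lattice points visible from a fixed finite set was computed by Rumsey \cite{Rumsey}. Our set varies with $k$, so we run the standard sieve with uniform bounds.

\begin{proof}[Proof of Theorem~\ref{thm:QFano}]
Put $\ve=\ve_0/2$. The implication $(2)\Rightarrow(1)$ is clear, and the last assertion follows from Lemma~\ref{lem:near}(ii).

$(1)\Rightarrow(3)$. If $\ba^t$ is calibrated, (C2) gives $w_i\in W_\ba$ with $w_i\cdot v_i=a_i$ and $w_i-t$ primitive. The $w_i$ then miss the class of $t$ modulo every prime.

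$(3)\Rightarrow(2)$. Identify $M$ with $\Z^n$. Let $T=\lfloor\beta k\rfloor$, where $\beta>0$ depends only on $X$ and is so small that $\ba^t$ is $(k,\ve_0)$-balanced for every $t$ in the box $B=\{1,\dots,T\}^n$. By Lemma~\ref{lem:near}(i), $\ba^t$ is tight as soon as all the $w_i-t$ are primitive.

Call $t$ \emph{good at $p$} if $t\not\equiv w_i \pmod{pM}$ for all $i$. By (3), the proportion of good residue classes is at least $\rho_p=\max(p^{-n},1-mp^{-n})$, for every prime $p$. As $n\ge2$, the number $\rho:=\frac13\prod_p\rho_p$ is positive. Fix an integer $z\ge2^nm/\rho$, and let $Q$ be the product of the primes $p\le z$. By the Chinese remainder theorem, at least $3\rho(T-Q)^n$ points of $B$ are good at all $p\le z$.

The vectors $w_i-t$ are nonzero, since $(w_i-t)\cdot v_i=a_i^t>0$. They lie in $2k\D_\one$, so every prime dividing one of them is at most $Ck$, with $C$ depending only on $X$. Hence the number of $t\in B$ which are not good at some $p>z$ is at most
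\[ m\sum_{z<p\le Ck}\Big(\frac Tp+1\Big)^n\le2^nm\Big(\frac{T^n}{z}+Ck\Big)\le\rho T^n+O(k). \]
For $k$ large in terms of $X$, at least $\rho T^n$ points of $B$ are therefore good at every prime. They give distinct tight framings.
\end{proof}

\begin{corollary}\label{cor:QFano}\leavevmode
\begin{enumerate}
\item If $X$ is a fake weighted projective space, that is, $m=n+1$, then all but finitely many divisor classes of positive degree contain a tight framing.
\item If $X$ is $\Q$-Fano, then $|-kK_X|$ contains a tight framing for every sufficiently divisible $k$. If $X$ is also Gorenstein, this holds for every large integer $k$.
\item A complete toric variety admits a tight framing if and only if every $v_i$ is a vertex of $\nabla$, that is, if and only if it has the same rays as a $\Q$-Fano toric variety.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Here $X$ is $\Q$-Fano and $m<2^n$. Every $\ba\in\Z^m$ can be written as $a_i=k+t\cdot v_i$, with $t\in M_\R$ and $k$ a fixed positive multiple of the degree. Rounding $t$, we get a representative of the class with $|a_i-k|=O(1)$. It is $(k,\ve)$-balanced for large $k$, and there are finitely many classes of bounded positive degree.

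(2) Let $k$ be divisible by $\iota\prod_{p^n\le m}p$, with $\iota$ as above. Then all the vertices of $k\D_\one$ vanish modulo each prime occurring in Theorem~\ref{thm:QFano}(3), so that condition holds. If $\iota=1$ and $k$ is any integer, the vertices all vanish modulo $p$ when $p\mid k$. When $p\nmid k$ none does, because each takes the value $k$ on some $v_i$.

(3) Necessity is (C1) with $k_i=1$. For sufficiency, apply (2) to the fan over the faces of $\nabla$.
\end{proof}

\begin{example}\label{ex:octagon}
The congruence obstruction does occur. Let $X$ be the $\Q$-Fano surface with the eight generators $(\pm1,\pm2)$, $(\pm2,\pm1)$. Take positive integers $r$ odd and $s$ even, and consider the lattice octagon whose successive edge vectors are
\[ r(1,2),\quad s(-1,2),\quad r(-2,1),\quad s(-2,-1), \]
followed by their opposites. It defines an ample class. The endpoints of each edge of length $s$ are congruent modulo $2$, and these four edges give the four classes of $M/2M$. Wherever the origin is put, some edge has both endpoints in $2M$, so (C2) fails. For $r=s+1\to\infty$ these classes approach the anticanonical ray, as $6\D_\one$ is the octagon with all lengths equal to $1$.
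\end{example}

\begin{corollary}\label{cor:birational}
Every lattice polytope with primitive vertices and $0$ in its interior is the framing polytope of a calibrated framing. Consequently, if $L$ is ample on an arbitrary projective toric variety and $d$ is sufficiently divisible, then the generic member of $|dL|$ is birational to a toric hypersurface with the same Newton polytope which has a calibrated framing.
\end{corollary}

\begin{proof}
The fan over the faces of such a polytope $P$ defines a $\Q$-Fano variety, which has a tight framing. The $f$-dual of a calibrated framing is calibrated, and by tightness this one has framing polytope $P$. For the second claim, apply Lemma~\ref{lem:prim} to the polytope of a multiple of $L$, translated so that $0$ is an interior point. For large $d$, the origin is still interior to the polytope $dP-t$ of that lemma.
\end{proof}

\section{Framing toric Fano manifolds in the whole range of degrees}\label{sec:range}

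Let $X$ be smooth. A \emph{wall vector} is a primitive $g\in M$ vanishing on a wall, that is, on an $(n-1)$-dimensional cone of $\Sigma$. It takes the values $1$ and $-1$ on the two generators which complete that wall to a maximal cone.

\begin{definition}
A toric Fano manifold is \emph{one-sided} if there is $c\in N_\R$ such that $g\cdot c>0$ for every wall vector $g$ with $h(g)\ge2$.
\end{definition}

The condition on $c$ is open, so we may assume that $c$ is interior to a maximal cone $\s_0$.

\begin{theorem}\label{thm:range}
Let $X$ be a one-sided toric Fano manifold of dimension $n\ge3$, and let $L$ be any divisor with $K_X+L$ nef. Then the unique invariant divisor $D_\ba\sim L$ with $a_i=1$ for all $v_i\in\s_0$ is a tight framing.
\end{theorem}

The proof follows a path of the parametric simplex method \cite{GS}, in the spirit of the sensitivity estimates of \cite{CGST}. It also uses two facts on toric Fano manifolds, for which see Casagrande \cite[\S2 and Lemma~2.3 of the arXiv version]{Casagrande}. If two distinct generators do not span a cone, their sum lies in $V\cup\{0\}$. If $e\ne e'$ are generators, neither spanning a cone with the generator $v$, and $v+e,\ v+e'\in V$, then $v=-e-e'$.

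\begin{proof}
Put $f_i=a_i-1$, so that $\sum f_iD_i\sim K_X+L$. For a maximal cone $\s$, define $p_\s,u_\s\in M$ by $p_\s\cdot v_i=f_i$ and $u_\s\cdot v_i=1$ for $v_i\in\s$. Since $K_X+L$ and $-K_X$ are nef,
\begin{equation}\label{eq:nef}
 p_\s\cdot v_i\le f_i\quad\text{and}\quad u_\s\cdot v_i\le1\qquad\text{for all }i .
\end{equation}
As $p_{\s_0}=0$, all $f_i\ge0$, so $D_\ba$ is a framing. It is ample, with vertices $w_\s=u_\s+p_\s$.

\emph{Step 1: $[\D_\bb]=\nabla$.} Fix $x\in N\setminus(V\cup\{0\})$. Move $c$ slightly, so that it lies neither in the span of a wall nor in $\R x+\mathrm{span}(\tau)$ for any cone $\tau$ of dimension $\le n-2$. The half-line $c+tx$, $t\ge0$, then passes through maximal cones $\s_0,\s_1,\dots,\s_s$, crossing walls transversally at times $0<t_1<\dots<t_s$. The last cone $\s:=\s_s$ contains $x$.

Let $g_j$ be the wall vector of $\s_{j-1}\cap\s_j$ which is positive inside $\s_j$. Then $g_j\cdot x$ is a positive integer and $g_j\cdot c=-t_j\,g_j\cdot x<0$. One-sidedness gives
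\[ h(g_j)\le1\le g_j\cdot x . \]
The difference $p_{\s_j}-p_{\s_{j-1}}$ vanishes on the wall, so it equals $\ell_jg_j$ for some $\ell_j$. Evaluating on the generator of $\s_j$ outside the wall and using \eqref{eq:nef}, we get $\ell_j\ge0$. Hence $p_\s=\sum_j\ell_jg_j$ satisfies
\[ h(p_\s)\le\sum_j\ell_j\le p_\s\cdot x . \]
Moreover $x$ is a sum of at least two generators of $\s$, counted with multiplicity, so $u_\s\cdot x\ge2>h(u_\s)$. Adding up gives $w_\s\cdot x>h(w_\s)$, that is, $x\notin\D_\bb$. Thus $[\D_\bb]=\nabla$, whose vertices are the $v_i$.

\emph{Step 2: condition} (C2). Let $e_1,\dots,e_n$ generate $\s_0$ and fix $v_i$. If a maximal cone $\s$ contains $v_i$ and some $e_j$, then $w_\s\cdot v_i=a_i$, and $w_\s$ is primitive because $w_\s\cdot e_j=1$. Suppose there is no such cone. After renumbering, $e_1,e_2\ne-v_i$, so $v_i=-e_1-e_2$ by the facts recalled above. Then $e_3\ne-v_i$ as well, so also $v_i=-e_1-e_3$. This is a contradiction.
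\end{proof}

Recall that $X$ is \emph{unimodular} if every maximal minor of $(v_1\cdots v_m)$ is $0$ or $\pm1$.

\begin{proposition}\label{prop:onesided}
A toric Fano manifold is one-sided if it is unimodular, or has Picard number at most $2$, or has dimension $3$. Products of one-sided manifolds are one-sided.
\end{proposition}

\begin{proof}
For a wall vector $g$, each $g\cdot v_i$ is zero or a maximal minor, up to sign. So the condition is empty in the unimodular case, which includes $\PP^n$. The wall vectors of a product are those of its factors, and one takes the sum of the vectors $c$ of the factors.

In Picard number $2$, by \cite{Kleinschmidt}, the generators are $u_0,\dots,u_r,y_0,\dots,y_s$, where $\sum u_i=0$ and $c:=\sum y_j$ lies in the span of the $u_i$. A maximal cone omits one $u_i$ and one $y_j$. If a wall omits one $u_i$ and two of the $y_j$, its wall vectors vanish on all the $u_i$ and take only the values $0,\pm1$. If it omits two of the $u_i$ and one $y_j$, a wall vector $g$ takes the values $\pm1$ on the former and $g\cdot c$ on the latter. So $h(g)\ge2$ implies $g\cdot c>0$.

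Of the $18$ toric Fano threefolds, $16$ are unimodular \cite[Rem.~6]{Tu}. The other two are $\PP(\cO_{\PP^2}\oplus\cO_{\PP^2}(2))$, of Picard number $2$, and the threefold with generators $e_1,e_2,\pm e_3,(-1,-1,1),(-1,-1,2)$. Up to sign, the wall vectors of the latter are the linear forms $x_j$, $x_1-x_2$, $x_3$, $x_j+x_3$, $2x_j+x_3$, with $j=1,2$. Those with $h\ge2$ are $x_3$ and $2x_j+x_3$, so $c=e_3$ works.
\end{proof}

\begin{example}
Let $X=\PP^{n_1}\times\dots\times\PP^{n_r}$ have dimension at least $3$. A multidegree $(d_1,\dots,d_r)$ contains a framing only if $d_j\ge n_j+1$ for all $j$. In that case the framing with coefficients $(1,\dots,1,d_j-n_j)$ on the $j$-th factor is tight. The case $r=1$ is \cite[Cor.~4.3]{R1}.
\end{example}

\section{Framing toric varieties beyond the Fano setup}\label{sec:beyond}

If some $v_i$ is not a vertex of $\nabla$, a calibrated framing must have some $k_i>1$. Such framings are produced by the following result.

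\begin{theorem}\label{thm:orbifold}
Let $k_1,\dots,k_m$ be positive integers and $S=\{i\mid k_i=1\}$. Assume that $H=\sum_iD_i/k_i$ is an ample $\Q$-Cartier divisor, that $D_S=\sum_{i\in S}D_i$ is $\Q$-Cartier, and that every maximal cone contains some $v_i$ with $i\in S$. Then $X$ has infinitely many ample Cartier calibrated framings with $[\D_\bb]=\conv(k_1v_1,\dots,k_mv_m)$.
\end{theorem}

\begin{proof}
Since $H$ is ample, $\Sigma$ is the fan over the faces of $R=\conv(k_1v_1,\dots,k_mv_m)$. Write $R=\{\psi\le1\}$, where $\psi$ is linear on each cone and $\psi(k_iv_i)=1$. Choose an integer $\iota\ge1$ with $\iota\psi(N)\subseteq\Z$, and a rational $0<\ve<1/\iota$ such that $H+\ve D_S$ is ample. Let $P$ be the polytope of the latter divisor.

By Lemma~\ref{lem:prim} there are $t\in M$ and infinitely many $d$ such that $dP-t$ is a lattice polytope with primitive vertices. For large $d$ it is the polytope of an ample Cartier framing $D_\ba$, which satisfies (C2). The numbers $\theta_i=k_ia_i$ equal $(1+\ve)d+O(1)$ for $i\in S$, and $d+O(1)$ otherwise. So for large $d$
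\[ \theta_j<\theta_i\quad(j\notin S,\ i\in S),\qquad \max_i\theta_i<(1+1/\iota)\min_i\theta_i . \]

Let $\s$ be a maximal cone and pick $v_i\in\s$ with $i\in S$. For $j\notin S$,
\[ w_\s\cdot k_jv_j\le\theta_j<\theta_i=w_\s\cdot v_i\le h(w_\s). \]
Together with \eqref{eq:Db}, this gives $R\subseteq\D_\bb$.

Conversely, let $x\in N\setminus R$ lie in the maximal cone $\s$. Write $x=\sum_{v_i\in\s}\mu_ik_iv_i$ with $\mu_i\ge0$. Then $\sum\mu_i=\psi(x)\ge1+1/\iota$, so
\[ w_\s\cdot x=\sum\mu_i\theta_i>\max_i\theta_i\ge\max_ia_i\ge h(w_\s). \]
Hence $[\D_\bb]=R$, which is (C1).
\end{proof}

\begin{corollary}\label{cor:beyond}
The following varieties admit infinitely many ample calibrated framings:
\begin{enumerate}
\item $X'\times\PP^1$, for every projective toric variety $X'$ of positive dimension;
\item every smooth complete toric variety of Picard number at most $3$.
\end{enumerate}
\end{corollary}

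\begin{proof}
Suppose first that $X$ is projective and has a toric morphism to $\PP^s$, $s\ge1$, under which the coordinate hyperplanes pull back to distinct prime divisors $D_i$, $i\in S$. These divisors are nef and Cartier, and every torus fixed point lies on one of them. Take an ample divisor $A=\sum\alpha_iD_i$ with positive integer coefficients, and a common multiple $q>\max\alpha_i$ of the coefficients. Put $k_i=1$ for $i\in S$ and $k_i=q/\alpha_i$ otherwise. Then
\[ H=\frac1qA+\sum_{i\in S}\Big(1-\frac{\alpha_i}q\Big)D_i \]
is ample, and Theorem~\ref{thm:orbifold} applies. This proves (1).

A variety as in (2) is projective \cite{KS}. By \cite{Kleinschmidt} and \cite[Cor.~4.4, Thms.~5.7 and~6.6]{Batyrev91} there are two cases. In the first, $X$ is a tower of toric projective bundles over a projective space, and the previous paragraph applies.

In the second, $m=n+3$ and $V$ is the disjoint union of nonempty sets $X_j$, $j\in\Z/5\Z$. The primitive collections, that is, the minimal sets of generators not spanning a cone, are the $X_j\cup X_{j+1}$. If $s_j$ is the sum of the elements of $X_j$, three of the primitive relations are
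\[ s_1+s_2=s_4,\qquad s_2+s_3=0,\qquad s_3+s_4=s_1 . \]
The other two express $s_0+s_1$ and $s_4+s_0$ as non-negative combinations of elements of $X_2\cup X_3$.

Put $k_i=1$ for one generator in each of $X_0,X_1,X_4$, and $k_i=q^2$ for the other generators in these sets. Put $k_i=q$ on $X_2\cup X_3$. The degrees of $H$ on the five relations are
\[ \frac{|X_2|}q+O(q^{-2}),\quad\frac{|X_2|+|X_3|}q,\quad\frac{|X_3|}q+O(q^{-2}),\quad2+O(q^{-1}),\quad2+O(q^{-1}). \]
They are positive for large $q$, so $H$ is ample \cite[Thm.~6.4.9]{CLS}. A maximal cone omits exactly three generators. These cannot be the three with $k_i=1$, since the cone would then contain $X_2\cup X_3$. So Theorem~\ref{thm:orbifold} applies again.
\end{proof}

\section{Toric varieties admitting no calibrated $f$-process}\label{sec:no}

\begin{lemma}\label{lem:S}
Let $D_\ba$ be calibrated, $R=[\D_\bb]$ and $S=\{i\mid k_i=1\}$. For $i\in S$, let $T_i=v_i+\R_{\ge0}(R-v_i)$ be the tangent cone of $R$ at $v_i$. Then:
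\begin{itemize}
\item[(i)] $S\ne\emptyset$, and $T=\bigcap_{i\in S}T_i$ is bounded and has the same lattice points as $R$;
\item[(ii)] if $i\in S$, then $v_i$ is a vertex of $\nabla$;
\item[(iii)] if $v_i=v_j+v_l$ with $j,l\notin S$, then $i\notin S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $w\in W_\ba$, choose $i$ with $w\cdot v_i=h(w)>0$. Since $k_iv_i\in\D_\bb$, we have $k_i=1$. The inequality $w\cdot x\le h(w)$ holds on $R$ with equality at $v_i$, so it holds on $T_i$. Hence $R\subseteq T\subseteq\D_\bb$.

(ii) The point $v_i$ is a vertex of $R$ and lies in $\nabla\subseteq R$.

(iii) The point $v_i$ is the midpoint of the distinct points $2v_j,2v_l\in R$.
\end{proof}

\subsection{Counterexamples in every dimension}
The Greene--Plesser quotient of $\PP^n$ by $(\Z/(n+1)\Z)^{n-1}$ is the Fano variety dual to $\PP^n$. For it, $N=\{x\in\Z^{n+1}\mid\sum x_j=0\}$ and $\nabla=\{x\mid x_j\ge-1\text{ for all }j\}$. It has smooth projective crepant toric resolutions, coming from the standard triangulation of a dilated simplex. Their ray generators are all the nonzero lattice points of $\nabla$, and their anticanonical divisor is nef and big.

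\begin{theorem}\label{thm:no}
Let $n\ge2$.
\begin{enumerate}
\item A crepant toric resolution of the Greene--Plesser quotient of $\PP^n$ admits no calibrated framing.
\item For every complete toric variety $X_0$ of dimension $n$ there is a birational toric morphism $X\to X_0$ such that $X$ is smooth, projective and admits no calibrated framing.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we show that (ii) and (iii) of Lemma~\ref{lem:S} force $S=\emptyset$, against (i).

(1) By (ii), only vertices of $\nabla$ can be indexed by $S$. Up to a permutation of the coordinates, a vertex is
\[ (n,-1,\dots,-1)=(n-1,0,-1,\dots,-1)+(1,-1,0,\dots,0). \]
Both summands are generators and neither is a vertex, so (iii) applies.

(2) After a subdivision we may assume that $X_0$ is smooth and projective. Call two generators of $X_0$ adjacent if they span a two-dimensional cone. For every ordered adjacent pair $(v,v')$, add the rays through $v'+v,\ v'+2v,\dots,v'+qv$, in this order, the first one being shared with the pair $(v',v)$. Each step is the star subdivision of a two-dimensional cone, so the resulting variety $X$ is smooth and projective.

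Let $v$ be a generator of $X_0$. The images of the adjacent generators positively span $N_\R/\R v$, so some convex combination of these generators equals $\kappa v$, with $\kappa\in\R$. The same combination of the $v'+qv$ equals $(\kappa+q)v$. For large $q$, every generator of $X_0$ is thus interior to the polytope $\nabla$ of $X$, and is excluded from $S$ by (ii). Every new generator is a sum of two earlier ones, and is excluded by (iii) and induction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:no} remains true if calibration is only asked to hold up to an automorphism of $N$. In that case $\D_\ba$ is lattice isomorphic to $\D_\bc$, which contains the ray generators of $\XX_\ba$, so $0\in\Int[\D_\ba]$. Moreover $\max\bc=\max\ba\ge\max\bb$. Hence $\lambda\cdot v'\ge b_\lambda$ for some generators $\lambda$ of $\XX_\ba$ and $v'$ of $\XX_\bb$, and $v'$ is itself a vertex of $[\D_\bb]$. But the proof above excludes every lattice polytope with exactly one vertex on each ray of $X$, no other vertices, and a primitive vertex.
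\end{remark}

\subsection{Classification of smooth surfaces}

\begin{theorem}\label{thm:surfaces}
A smooth complete toric surface admits a calibrated framing if and only if at most one of its invariant curves has self-intersection $\le-2$. In that case it admits infinitely many ample ones.
\end{theorem}

\begin{proof}
Number the generators counterclockwise, modulo $m$. Then $\det(v_i,v_{i+1})=1$ and $v_{i-1}+v_{i+1}=c_iv_i$, where $c_i=-D_i^2$.

Assume that at most one $c_i$ exceeds $1$, and put $k_i=\max(1,c_i)$. For every $i$,
\[ \frac1{k_{i-1}}+\frac1{k_{i+1}}>1\ge\frac{c_i}{k_i}. \]
So $\sum D_i/k_i$ is ample and Theorem~\ref{thm:orbifold} applies.

Conversely, let $D_\ba$ be calibrated. Keep the notation of Lemma~\ref{lem:S} and put $r_i=k_iv_i$.

\emph{Step 1: of any two consecutive indices, at least one lies in $S$.} Otherwise we may assume that $0,s+1\in S$ and $1,\dots,s\notin S$, with $s\ge2$. The polygon $T$ is cut out by those edges of $R$ which have an endpoint indexed by $S$. So the lines $r_0r_1$ and $r_sr_{s+1}$ carry consecutive edges of $T$, and meet at a vertex
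\[ z=r_1+\alpha(r_1-v_0)=r_s+\beta(r_s-v_{s+1}),\qquad\alpha,\beta>0 . \]
As $r_1$ is a vertex of $R$, the lattice point $2r_1-v_0$ is not in $R$, hence not in $T$. Therefore $\alpha<1$, and likewise $\beta<1$. By smoothness, $\det(v_1,z)=\alpha$ and $\det(z,v_s)=\beta$.

The chord $r_1r_s$ cuts off from $T$ the triangle $r_1zr_s$, which contains $r_2,\dots,r_s$. The linear form $\det(v_1,\cdot)$ takes the values $0$, $\alpha<1$ and $k_2\ge2$ at $r_1$, $z$ and $r_2$. It must then be positive at $r_s$, so $\delta:=\det(v_1,v_s)\ge1$. Cramer's rule gives
\[ z=\frac{\beta v_1+\alpha v_s}{\delta}=\frac{\beta}{\delta k_1}\,r_1+\frac{\alpha}{\delta k_s}\,r_s . \]
The two coefficients are positive with sum less than $1$, so $z\in\Int R$. This is absurd, since $z$ lies on a supporting line of $R$.

\emph{Step 2.} By Lemma~\ref{lem:S}(ii), $c_l\le1$ for $l\in S$. Suppose that $c_i,c_j\ge2$ with $i\ne j$, so that $i,j\notin S$. Choose coordinates with $v_i=(1,0)$ and $v_{i+1}=(0,1)$. By Step 1, $i+1\in S$, so $v_{i+2}=(-1,c_{i+1})$ with $c_{i+1}\le1$. If $c_{i+1}=1$, then $i+2\in S$ by Lemma~\ref{lem:S}(iii), and the second coordinate of $v_{i+3}$ is $c_{i+2}-1\le0$.

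So the generators in the open upper half-plane are $v_{i+1}$ and possibly $v_{i+1}-v_i$, and they are indexed by $S$. Symmetrically, those in the open lower half-plane are $v_{i-1}$ and possibly $v_{i-1}-v_i$, also indexed by $S$. Hence $v_j=-v_i$ and
\[ -c_jv_i=v_{j-1}+v_{j+1}=v_{i+1}+v_{i-1}-ev_i=(c_i-e)v_i \]
for some $e\in\{0,1,2\}$. Then $c_i+c_j\le2$, a contradiction.
\end{proof}

\begin{example}
The smooth surface with generators $(1,0)$, $(1,1)$, $(1,2)$, $(0,1)$, $(-1,0)$, $(0,-1)$ has Picard number $4$ and two $(-2)$-curves. It has no calibrated framing, so the bound in Corollary~\ref{cor:beyond}(2) is sharp.
\end{example}

\section{Mirror partners of hypersurfaces in $\Q$-Fano toric varieties}\label{sec:mirror}

Let $n\ge4$, let $D_\ba$ be calibrated, and let $Y\in|D_\ba|$ and $Y^\vee\in|D'_\bb|$ be generic. Write $\varrho(X)$ for the number of lattice points in the relative interiors of the facets of the anticanonical polytope of $X$. Following \cite[\S3.2]{R1}, the numbers of complex moduli are defined to be
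\[ m_Y=l(\D_\ba)-1-n-\varrho(X),\qquad m_{Y^\vee}=l(\D_\bb)-1-n-\varrho(\XX_\ba). \]
One calls $Y^\vee$ an \emph{$A$-mirror} of $Y$ if $h^{1,1}(\widehat Y)=m_{Y^\vee}$ for some quasi-smooth partial resolution $\widehat Y\to Y$. It is a \emph{$B$-mirror} if $h^{1,1}(\widehat Y^\vee)=m_Y$ for some quasi-smooth partial resolution $\widehat Y^\vee\to Y^\vee$ \cite[Def.~3.5]{R1}. That definition asks for neither crepancy nor minimality. Accordingly, we take a partial resolution to be the strict transform under any subdivision of the ambient fan.

The computation in the next lemma is Batyrev's \cite[\S4.4]{Batyrev94}, for an arbitrary polytope.

\begin{lemma}\label{lem:h11}
Let $P$ be a lattice polytope of dimension $n\ge4$, and let $Z$ be the generic hypersurface with Newton polytope $P$ in the $n$-dimensional torus $\T$. Let $\Xi$ be a projective simplicial refinement of the normal fan of $P$, and $Z_\Xi$ the closure of $Z$ in $X(\Xi)$. Then $Z_\Xi$ is quasi-smooth and
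\[ h^{1,1}(Z_\Xi)=\sum_{\tau\in\Xi(1)}\nu(\tau)-n . \]
Here $\nu(\tau)$ is $0$ if the face of $P$ dual to $\tau$ is a vertex, its lattice length if it is an edge, and $1$ otherwise. Every larger integer equals $h^{1,1}(Z_{\Xi'})$ for some projective simplicial refinement $\Xi'$ of $\Xi$.
\end{lemma}

\begin{proof}
The hypersurface $Z_\Xi$ meets the torus orbits transversally, so it is quasi-smooth \cite[\S4]{BC}. Thus its rational cohomology is pure and satisfies Poincar\'e duality. Its intersection with the orbit of a ray $\tau$ is the generic hypersurface whose Newton polytope is the dual face. This has $\nu(\tau)$ components, by Bertini's theorem when the face has dimension at least $2$.

Put $e=n-1$ and $E=Z_\Xi\setminus Z$. For $i>e$, the Gysin map $H^i_c(Z)\to H^{i+2}_c(\T)$ is an isomorphism of type $(1,1)$ \cite[Prop.~3.9]{DK}. As $e\ge3$, it follows that $H_c^{2e-2}(Z)$ has weight $2e-4$, and that $H_c^{2e-1}(Z)$ has dimension $n$ and weight $2e-2$. By weights, the long exact sequence of the pair gives
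\[ 0\to H^{2e-2}(Z_\Xi)\to H^{2e-2}(E)\to H^{2e-1}_c(Z)\to0 . \]
The middle term has type $(e-1,e-1)$ and dimension $\sum\nu(\tau)$. The formula follows by duality.

Finally, take the star subdivision at a new ray inside a two-dimensional cone of the normal fan. The dual face has dimension $n-2\ge2$, so $h^{1,1}$ increases by exactly $1$. This can be repeated.
\end{proof}

\begin{theorem}\label{thm:mirror}
Let $X$ be a $\Q$-Fano toric variety of dimension $n\ge4$, and let $D_\ba$ be an ample Cartier tight framing.
\begin{enumerate}
\item $Y^\vee$ is an $A$-mirror of $Y$. If $X$ is smooth, no resolution is needed:
\[ m_{Y^\vee}=h^{1,1}(Y)=\rk\Pic(X). \]
\item $Y^\vee$ is a $B$-mirror of $Y$, unless the class of $D_\ba$ belongs to a finite set depending only on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A lattice point $x$ counted by $\varrho(\XX_\ba)$ has $\lambda\cdot x=1$ for one generator $\lambda$ of $\XX_\ba$, and $\lambda\cdot x\le0$ for all the others. So it is a nonzero point of $\D_\bb$. It is not one of the $v_i$, since $v_i$ is positive on all the vertices of a facet of $\D_\ba$. Hence $l(\D_\bb)-\varrho(\XX_\ba)\ge m+1$, that is, $m_{Y^\vee}\ge m-n$.

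On the other hand, $\Sigma$ is the normal fan of $\D_\ba$, and it has a projective simplicial refinement with the same rays \cite[Prop.~11.1.7]{CLS}. By Lemma~\ref{lem:h11}, this refinement gives $h^{1,1}=m-n$, and further refinements give every larger value. If $X$ is smooth, tightness gives $l(\D_\bb)=l(\nabla)=m+1$, so $m_{Y^\vee}=m-n=h^{1,1}(Y)$.

(2) Each inequality in \eqref{eq:Db} is an equality at some $v_i$, so $|D'_\bb|$ has no fixed component. By tightness, $Y^\vee$ is then the closure of the generic torus hypersurface with Newton polytope $\nabla$, which does not depend on $\ba$.

The fan of $\XX_\ba$ and the normal fan of $\nabla$ are projective, and each has as many cones as $\Sigma$, say $F$. Their common refinement is projective and has at most $F^2$ rays. Make it simplicial without adding rays, and let $\ell$ be the largest lattice length of an edge of $\nabla$. By Lemma~\ref{lem:h11}, every integer $\ge\ell F^2$ is the $h^{1,1}$ of a quasi-smooth partial resolution of $Y^\vee$.

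So the test is passed if $m_Y\ge\ell F^2$. Otherwise $l(\D_\ba)$ is bounded in terms of $X$, and so are the lattice lengths of the edges of $\D_\ba$. These lengths determine the class of $D_\ba$.
\end{proof}

Theorem~\ref{thm:mirror} applies to all the framings of Theorem~\ref{thm:range} with $n\ge4$, and to the ample Cartier ones of Corollary~\ref{cor:QFano}(1) and (2). For $X=\PP^n$, part (1) is \cite[Thm.~5.3]{R1}, and \cite{R2} shows that Rossi's framings need no exceptions in part (2).

\section{Further examples and open problems}\label{sec:open}

\subsection{The hypotheses of Theorem~\ref{thm:range}}
Let $D_\ba$ be a calibrated framing of a product $X'\times X''$, and let $v_i$ and $v_j$ be generators of $X'$ and $X''$, respectively. Then
\begin{equation}\label{eq:prod}
 k_iv_i+v_j\notin\D_\bb .
\end{equation}
Indeed, take a linear form whose maximum on $[\D_\bb]$ is attained only at the vertex $k_iv_i$, and compose it with the projection onto the first factor. By (C1) the new form has the same property, but it takes equal values at $k_iv_i$ and $k_iv_i+v_j$.

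For $1\le r\le s$, consider the Fano manifold $X_{s,r}=\PP(\cO\oplus\cO(r,-r))$ over $\PP^s\times\PP^s$. Its generators are $\pm u$, $y_0,\dots,y_s$, $z_0,\dots,z_s$, with
\[ \textstyle\sum y_j=ru,\qquad\sum z_j=-ru . \]
A maximal cone omits one of $\pm u$, one $y_j$ and one $z_j$. Below, $a(v)$ denotes the coefficient of a framing at the generator $v$, and $A=a(u)$, $B=a(-u)$.

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item There are a toric Fano manifold $X$ and a divisor $L$, with $K_X+L$ nef, whose class contains no calibrated framing.
\item There are a one-sided toric Fano manifold $X$ and an ample divisor $L$, with $K_X+L$ effective, whose class contains no calibrated framing.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X=X_{2,2}\times(\PP^1)^{49}$. Let $L$ be $-10K$ on the first factor, with degrees $2,3,\dots,50$ on the others. Then $K_X+L$ is nef and $L$ is ample. A framing in this class satisfies
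\[ A+B=20,\qquad\textstyle\sum a(y_j)=2A+10,\qquad\sum a(z_j)=2B+10 . \]
So all its coefficients are at most $49$. Also $a(f)=1$, where $f$ is a generator of the factor of degree $2$. Assume the framing is calibrated, and let $w_\s$ be a vertex at which $h$ takes its minimum $\eta$ over $W_\ba$. Then $\eta\le49$.

Suppose that $\eta\ge7$. A sum of two proper divisors of $\eta$ is either $\eta$ or at most $5\eta/6<\eta-1$. So the factor of degree $\eta-1$ has a generator $e$ with $a(e)\nmid\eta$. Put $q=\lfloor\eta/a(e)\rfloor$. For every $w\in W_\ba$,
\[ w\cdot(qe+f)\le q\,a(e)+1\le\eta\le h(w). \]
So $qe+f\in\D_\bb$, and similarly $qe\in\D_\bb$. Since $a(\pm e)<\eta$, we may change $\s$ in this factor so that $e\in\s$, keeping $h(w_\s)=\eta$. This vertex shows that $(q+1)e\notin\D_\bb$. Hence $qe$ is the vertex of $[\D_\bb]$ on the ray of $e$, against \eqref{eq:prod}.

Suppose that $\eta\le6$. By symmetry we may assume that $\s$ contains $u,y_1,y_2,z_1,z_2$. Their coefficients are then at most $6$, so $B\ge14$. Every $w\in W_\ba$ has $w\cdot u\in\{A,-B\}$. In the first case $w\cdot(f-u)\le0$. In the second,
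\[ w\cdot(f-u)\le B+1\le2B-12\le w\cdot z_0\le h(w). \]
So $f-u\in\D_\bb$. Now let $w'$ be the vertex obtained by replacing $u$ with $-u$ in $\s$. It takes the value $B$ on $-u$, the value $2B-a(z_1)-a(z_2)$ on $z_0$, and values at most $6$ on the other generators. Thus $h(w')<2B$ and $-2u\notin\D_\bb$. So $-u$ is a vertex of $[\D_\bb]$, again contradicting \eqref{eq:prod}.

(2) Let $X=X_{3,1}\times\PP^1$, with generators $\pm e$ on the second factor. Its wall vectors take only the values $0,\pm1$ on $V$, so it is one-sided. Let $L$ have coefficient $3$ at $\pm u$, coefficient $2$ at $e$, and $1$ elsewhere. It is ample and $K_X+L$ is effective. A framing in its class satisfies
\[ A+B=6,\qquad A+1=\textstyle\sum a(y_j)\ge4,\qquad B+1=\sum a(z_j)\ge4 . \]
So it equals $L$, up to exchanging $\pm e$. Then $h(w)=3$ for all $w\in W_\ba$. Hence $2e\notin\D_\bb$ and $e+y_0\in\D_\bb$, against \eqref{eq:prod}.
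\end{proof}

\subsection{Open problems}
The following points are not settled here.
\begin{enumerate}
\item For calibrated framings which are not required to be tight, we have a sufficient condition (Theorem~\ref{thm:orbifold}) and a necessary one (Lemma~\ref{lem:S}). We have shown that they match for smooth surfaces. We have no such classification for singular surfaces or in higher dimension.
\item Does the conclusion of Theorem~\ref{thm:range} hold, for a suitable cone $\s_0$, on every toric Fano fourfold? Of the $124$ fourfolds, $96$ are unimodular \cite{Tu} and hence one-sided. We made no attempt to minimize the dimension in Proposition~\ref{prop:sharp}.
\item Can the finitely many exceptions in Theorem~\ref{thm:mirror}(2) be removed for the framings of Theorem~\ref{thm:range}?
\end{enumerate}

\end{document}
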